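\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.0in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cl}{\mathrm{cl}\,}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bj}{\mathbf{j}}

\title{A mixed problem for the Laplace operator in a domain with coalescing holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We study the Laplace equation in a domain of $\R^n$, $n\ge2$, with a Dirichlet condition on the outer boundary and Neumann conditions on two small holes. The solution is known to depend analytically on the geometric parameters as long as the holes stay apart on their own scale. We determine what happens when they touch and merge. For smooth holes with a nondegenerate contact, we obtain an expansion to all orders in the signed gap $\delta$, on both sides of the change of topology. Its coefficients are convergent power series in the size of the pair. For insulating holes we identify the first singular term and show that it is present for every such geometry; for two balls in $\R^3$ it is of order $\delta^{\sqrt2}$. For two balls in dimension $n\ge3$, infinitely many rationally independent exponents occur. Hence no representation by analytic maps of finitely many powers and logarithms of $\delta$ can hold at contact.

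\section{Introduction}\label{intro}

The effect of a small cavity on the temperature or the potential in a body can be computed by a perturbation series. With two cavities, the series also depends on the ratio between their size and their distance. In this paper we let that ratio pass through the value at which the cavities touch, so that two holes merge into one.

We start from the geometry. Let $n\ge2$ and $d\equiv n-1$. Let $\Omega^o\subseteq\R^n$ be a bounded connected Lipschitz open set containing $0$. Let $\Omega^i_1,\Omega^i_2$ be bounded open sets of class $C^\infty$, and let $p^1\ne p^2$ be points of $\R^n$. For $\varrho_2>0$ and small $\varrho_1>0$ we set
\[
\omega_j\equiv p^j+\varrho_2\Omega^i_j\,,\qquad
\Omega(\varrho_1,\varrho_2)\equiv\Omega^o\setminus\varrho_1(\cl\omega_1\cup\cl\omega_2)\,.
\]
Given $f_j\in C^\infty(\partial\Omega^i_j)$ and $g\in H^{1/2}(\partial\Omega^o)$, we denote by $u[\varrho_1,\varrho_2]$ the $H^1$ solution of
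\begin{equation}\label{bvp}
\left\{\begin{array}{ll}
\Delta u=0&\text{in }\Omega(\varrho_1,\varrho_2)\,,\\
\partial_\nu u(\xi)=f_j\big((\xi-\varrho_1p^j)/(\varrho_1\varrho_2)\big)&\text{for }\xi\in\varrho_1\partial\omega_j\cap\partial\Omega(\varrho_1,\varrho_2)\,,\ j=1,2\,,\\
u=g&\text{on }\partial\Omega^o\,,
\end{array}\right.
\end{equation}
where $\nu$ points out of the holes. Dalla Riva and Musolino \cite{DM16} represented $u[\varrho_1,\varrho_2]$ near $(0,r_*)$ by real analytic maps and, if $n=2$, explicit logarithms. Their hypothesis is that the sets $p^j+r_*\cl\Omega^i_j$ are disjoint.

We take $r_*>0$ for which that hypothesis fails. We assume that the two sets have exactly one common point and that the complement of their union is connected. We also assume that the contact is nondegenerate, in two senses. First, the width of the layer between the sets, over the point $x\in\R^d$ of the common tangent plane, is $Q(x)+O(|x|^3)$ with $Q$ a positive definite quadratic form. Second, $p^1-p^2$ is not parallel to that plane. The least signed width $\delta$ of the layer is then a smooth function of $\varrho_2$ with a simple zero at $r_*$. The holes are separate for $\delta>0$ and overlap for $\delta<0$. Three questions arise.
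\begin{enumerate}
\item[(i)] How does the solution behave as $(\varrho_1,\delta)\to(0,0)$: far from the holes, on the scale of the holes, and inside the layer?
\item[(ii)] How smooth is its dependence on $\delta$ across the change of topology?
\item[(iii)] Can it still be written as a real analytic map of finitely many powers and logarithms of $\delta$?
\end{enumerate}

Moderately close holes were studied with multiscale expansions by Bonnaillie-No\"el, Dambrine, Tordeux, and Vial \cite{BDTV}. The papers \cite{DM16,DM17} treat them by the functional analytic approach of Lanza de Cristoforis, which produces convergent series (see \cite{DLM}). All these works keep the rescaled holes apart.

Holes which almost touch have a separate literature. Thin ligaments appear in the monograph of Maz'ya, Nazarov, and Plamenevskij \cite{MNP}, and Nazarov and Polyakova \cite{NP} gave expansions for Neumann eigenvalues in a domain with a thin bridge. The singularity of the limit problem $\delta=0$ was found for a sphere tangent to a plane by Latta and Hess \cite{LH}, and was analyzed by Nazarov \cite{N94} and by Nazarov and Taskinen \cite{NT}. The work closest to ours is that of Cardone, Nazarov, Soko\l owski, and Taskinen \cite{CNST,CNS}, who obtained leading terms of the solution and of its energy as $\delta\to0^+$. The optimal rate of blow-up of the gradient is due to Ammari, Kang, and Lim \cite{AKL} for discs, and to Dong, Li, and Yang \cite{DLY1,DLY2} for $n\ge3$. See the survey \cite{DY}, and Li and Zhang \cite{LZ} for elasticity. To our knowledge, neither an expansion to all orders in dimension $n\ge3$ nor the passage to overlapping holes of general shape has been available.

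Our answers involve the eigenvalues $0=\lambda_0\le\lambda_1\le\dots$ of the problem
\begin{equation}\label{eig}
-\dv_\Sp(Q\nabla_\Sp\phi)=\lambda Q\phi
\end{equation}
on the unit sphere $\Sp$ of $\R^d$, which also governs the estimates of \cite{DLY2}. If $d=1$, then $\Sp$ has two points and the list is $\lambda_0=\lambda_1=0$. We set
\[
\beta_i\equiv\sqrt{d^2/4+\lambda_i}\,,\qquad\alpha_i\equiv\beta_i-d/2\,.
\]
Let $\Gamma$ be the set of finite sums, including $0$, of the numbers $1$ and $\beta_i+\beta_j$. Let $\Gamma'\equiv\{\alpha_i\}_i+\Gamma$, and let $t\equiv|\delta|^{1/2}$.

For question (i), Theorems \ref{main} and \ref{small} give, for each sign of $\delta$, the complete expansion
\[
u[\varrho_1,\varrho_2](\xi)\sim\sum_{a\in\Gamma}\sum_{k\le k(a)}t^a(\log t)^k\,U^\pm_{a,k}[\varrho_1](\xi)\qquad(\xi\ne0)\,.
\]
All the coefficients are holomorphic in one fixed disc around $\varrho_1=0$. There is a similar expansion on the scale of the holes, and one with exponents in $\Gamma'$ inside the layer.

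For question (ii), let $f_1=f_2=0$. Theorem \ref{sing} shows that away from the contact the solution has the same Taylor polynomial in $\delta$ on both sides of $0$, up to every order below $\beta_1$. It also shows that $\beta_1$ is optimal for every admissible geometry. We have $\beta_1=1/2$ if $n=2$ and $1<\beta_1\le\sqrt2$ if $n=3$. So in space the solution is of class $C^1$ through coalescence, but in general not of class $C^2$.

For question (iii), Theorem \ref{nofinite} gives a negative answer in every dimension $n\ge3$, already for two balls in a ball.

We need smoother holes than \cite{DM16}, and we do not claim that the series in $t$ converge. The construction follows the idea of matched expansions \cite{Il,MNP}, in the geometric form due to Melrose (see \cite{Me,Gr}). Averaging across the layer is borrowed from \cite{N94,DLY1}.

Section \ref{nota} fixes the notation, and Section \ref{gen} restates the problem on the scale of the holes. Sections \ref{prel} and \ref{lim} contain preliminary estimates and the two limit problems. In Section \ref{exp} we prove the expansion, and in Section \ref{rep} we apply it to problem \eqref{bvp}. Section \ref{first} deals with the singular terms.

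\section{Notation}\label{nota}

The set $\N$ contains $0$. We write $x=r\theta$ for $x\in\R^d$, with $r=|x|$ and $\theta\in\Sp$. We fix a smooth function $\chi$ which equals $1$ on $[0,1]$ and $0$ on $[2,+\infty[$.

We write $v=O_2(r^\gamma)$ if the root mean square of $v$ over $\{R<r<2R\}$ is $O(R^\gamma)$, as $R\to0$ or as $R\to\infty$. If $v$ depends on a further variable $\zeta\in[0,1]$, the mean includes $\zeta$. A function is \emph{flat} at $0$ if all its derivatives are $O(r^N)$ for every $N$. Flatness at infinity is defined likewise.

An \emph{index set} is a set $\Sigma\subseteq\R$ such that $\Sigma+1\subseteq\Sigma$ and $\Sigma\cap\,]-\infty,N]$ is finite for each $N$. Both $\Gamma$ and $\Gamma'$ are index sets, and $\Gamma\subseteq\Gamma'$. A function \emph{has exponents in $\Sigma$} at $0$ if it has an expansion
\[
\sum_{\gamma\in\Sigma}r^\gamma V_\gamma(\log r,\theta,\zeta)
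\]
which can be differentiated term by term, with $V_\gamma$ polynomial in $\log r$ and smooth in $(\theta,\zeta)$. At infinity we use the same words when $-\Sigma$ is an index set. By Borel's lemma, each such series is the expansion of a function.

Let $A\equiv-Q^{-1}\dv_\Sp(Q\nabla_\Sp\,\cdot)$, which is self-adjoint in $L^2(\Sp,Q\,d\theta)$. Then
\begin{equation}\label{P}
P\equiv\dv(Q\nabla\,\cdot)=Q(\theta)\big((r\partial_r)^2+d\,r\partial_r-A\big)\,.
\end{equation}
The numbers $\alpha_i$ and $-d-\alpha_i$ are the \emph{indicial roots}. If $\gamma$ is one of them and $\phi$ is an eigenfunction for $\lambda_i$, then $P(r^\gamma\phi)=0$. The two roots attached to $\lambda_i$ are distinct, and no root lies in $]-d,0[$.

The coordinate functions $\theta_j$ are orthogonal to the constants in $L^2(\Sp,Q\,d\theta)$, and $\sum_j|\nabla_\Sp\theta_j|^2=d-1$. Hence $\lambda_1\le d-1$, and so $\alpha_1<1$.

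\section{A more general formulation}\label{gen}

Let $\Omega\subseteq\R^n$ be a bounded open set of class $C^\infty$. Let $\omega_1(s),\omega_2(s)$ be the images of two bounded $C^\infty$ open sets under diffeomorphisms which depend smoothly on $s$, with $\cl\omega_j(s)\subseteq\Omega$. We write $X=(X',X_n)$ and assume the following.
\begin{enumerate}
\item[(A1)] $\cl\omega_1(0)\cap\cl\omega_2(0)=\{0\}$, and $\Omega\setminus(\cl\omega_1(0)\cup\cl\omega_2(0))$ is connected.
\item[(A2)] Near $0$ we have $\omega_1(s)=\{X_n<h_1(X',s)\}$ and $\omega_2(s)=\{X_n>h_2(X',s)\}$. The functions $h_j$ and $\nabla_{X'}h_j$ vanish at $(0,0)$, and $(h_2-h_1)(X',0)=Q(X')+O(|X'|^3)$ with $Q$ positive definite.
\item[(A3)] $\partial_s(h_2-h_1)(0,0)\ne0$.
\end{enumerate}
After a rigid motion, the holes of Section \ref{intro} satisfy these conditions in any large ball, with $s=\varrho_2-r_*$. Indeed, the derivative in (A3) is the normal component of $(p^1-p^2)/r_*$.

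The local minimum $\delta$ of $(h_2-h_1)(\cdot,s)$ is a smooth function of $s$ with a simple zero at $0$, and we take it as the parameter. Set $\Omega_\delta\equiv\Omega\setminus(\cl\omega_1\cup\cl\omega_2)$. For $\delta\ne0$ this is a Lipschitz set, with an edge if $\delta<0$. Let $g\in C^\infty(\partial\Omega)$, and let $f_1,f_2$ be smooth functions of $(X,\delta)$. We denote by $u_\delta$ the $H^1$ solution of
\begin{equation}\label{bvpd}
\Delta u=0\ \text{ in }\Omega_\delta\,,\qquad\partial_\nu u=f_j\ \text{ on }\partial\omega_j\cap\partial\Omega_\delta\,,\qquad u=g\ \text{ on }\partial\Omega\,.
\end{equation}
On $\partial\Omega$, the symbol $\nu$ denotes the outward normal of $\Omega$.

\medskip\noindent{\bf Coordinates.} By the Morse lemma with parameters, there is a smooth change of variables $X'=\psi(x,\delta)$ such that $\psi(0,0)=0$, $D_x\psi(0,0)=I$, and $h_2-h_1$ becomes
\[
H\equiv\delta+Q(x)\,.
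\]
We put $X_n=h_1+\zeta H$. For a small $r_0$, the \emph{neck} is the part of $\Omega_\delta$ where $r<3r_0$, $H>0$, and $0<\zeta<1$. For $\delta=0$ we call $x=0$ the \emph{tip}.

Outside $\{r<r_0\}$ we identify $\Omega_\delta$ with $\Omega_0$ by diffeomorphisms which are smooth in $\delta$ and preserve $(x,\zeta)$ in the neck. We choose them equal to the identity near $\partial\Omega$ and near a prescribed compact set $\cK\subseteq\Omega_0\cup\partial\Omega$ lying outside the neck. They are obtained from the flow of a vector field glued by a partition of unity.

In the neck we set
\[
u_\perp\equiv H^{-1}\partial_\zeta u=\partial_{X_n}u\,,\quad J\equiv\det D_x\psi\,,\quad G\equiv J(D_x\psi^TD_x\psi)^{-1}\,,\quad b\equiv\nabla(h_1\circ\psi)+\zeta\nabla Q\,.
\]
Here and below, $\nabla$ and $\dv$ in the neck act on $x$. The functions $J-1$, $G-I$, $b$ are smooth in $(x,\zeta,\delta)$ and vanish at $(x,\delta)=(0,0)$. By the chain rule, $\nabla_Xu\cdot\nabla_Xv\,dX=(\bj\cdot\nabla v+j_\zeta\,\partial_\zeta v)\,dx\,d\zeta$, where
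\begin{equation}\label{flux}
\bj=\bj(u)\equiv HG(\nabla u-u_\perp b)\,,\qquad j_\zeta\equiv Ju_\perp-b\cdot G(\nabla u-u_\perp b)\,.
\end{equation}

Let $\cL_\delta u$ be the triple formed by the densities of $\Delta u\,dX$ and of $\partial_\nu u\,d\sigma$ on the two holes. We take the densities with respect to fixed smooth measures, which in the neck are $dx\,d\zeta$ and $dx$. Thus in the neck
\[
\cL_\delta u=\big(\dv\bj+\partial_\zeta j_\zeta\,,\ j_\zeta|_{\zeta=0}\,,\ -j_\zeta|_{\zeta=1}\big)\,.
\]
Problem \eqref{bvpd} reads $\cL_\delta u=F_\delta$, $u|_{\partial\Omega}=g$, where $F_\delta$ is smooth in the coordinates and in $\delta$. For a triple $F=(F^\circ,F^0,F^1)$ we set $\langle F\rangle\equiv\int_0^1F^\circ d\zeta+F^0+F^1$. Then
\begin{equation}\label{avg}
\langle\cL_\delta u\rangle=\dv\int_0^1\bj\,d\zeta\,.
\end{equation}

\medskip\noindent{\bf Polyhomogeneous functions.} Fix a sign and write $\delta=\pm t^2$. In the neck let $\rho\equiv(r^2+t^2)^{1/2}$, and extend $\rho$ to a positive smooth function elsewhere. Let $\tau\equiv t/\rho$. Using polar coordinates for $(x,t)$, we turn the union of the sets $\cl\Omega_\delta$ into a manifold with corners $M$.

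Its \emph{outer face} $\{\tau=0\}$ is $\cl\Omega_0$, with polar coordinates at the tip. Its \emph{inner face} $\{\rho=0\}$ is the radial compactification of $Y_\pm\times[0,1]$, where
\[
y\equiv x/t\,,\qquad Y_\pm\equiv\{y\in\R^d:Q(y)\pm1\ge0\}\,.
\]
If $\delta<0$, smoothness on $M$ includes smoothness up to the edge $\{H=0\}$.

We say that $U\in\cA$ if, for every $N$, the function $U$ is a finite sum of terms
\[
\tau^a\rho^c(\log\tau)^k(\log\rho)^{k'}V\,,\qquad a\in\Gamma\,,\quad c\in\Gamma'\,,\quad V\in C^N(M)\,.
\]
These are the polyhomogeneous functions of \cite{Me,Gr}. We use the following standard consequences of Taylor's formula. Each $U\in\cA$ has an outer and an inner expansion,
\begin{equation}\label{two}
U\sim\sum_{a\in\Gamma}\sum_kt^a(\log t)^ku_{a,k}\,,\qquad
U\sim\sum_{c\in\Gamma'}\sum_kt^c(\log t)^kw_{c,k}(y,\zeta)\,,
\end{equation}
with finitely many $k$ for each exponent, and both can be differentiated. The function $u_{a,k}$ lives on $\Omega_0$ and has exponents in $\Gamma'-a$ at the tip. The function $w_{c,k}$ has exponents in $c-\Gamma$ at infinity. The expansions \emph{match}: expanding their coefficients gives the same double series.

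The least $a$ and the least $c$ which occur in \eqref{two} are the \emph{outer} and the \emph{inner order} of $U$. They are not lowered by $\rho\nabla$, $t\partial_t$, $\partial_\zeta$, or multiplication by a function in $C^\infty(M)$. A series whose terms have both orders tending to $+\infty$ has an asymptotic sum in $\cA$, by Borel's lemma with cut-off functions of $t$.

We call $U\in\cA$ \emph{admissible} if also $U_\perp\in\cA$ in the neck. Lower bounds on the orders of an admissible function refer to both $U$ and $U_\perp$. By \eqref{flux}, they then hold for $\cL_\delta U$ too. In the same way, a function $u$ on $\Omega_0$ is \emph{admissible with exponents in $\Sigma$} if it is smooth up to the boundary away from the tip, and $u$ and $u_\perp$ have exponents in $\Sigma$.

\medskip\noindent{\bf The model operator.} Let $b_0(x,\zeta)$ be the part of $b|_{\delta=0}$ which is linear in $x$. For $w=w(x)$ and $v=v(x,\zeta)$, formula \eqref{flux} gives
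\begin{equation}\label{model}
\begin{gathered}
\cL_\delta(w+Hv)=\cL^\flat(w,v)+\rho\,\mathcal{R}(w,v)\,,\\
\cL^\flat(w,v)\equiv\big(\dv(H\nabla w)+\partial_\zeta\eta\,,\ \eta|_{\zeta=0}\,,\ -\eta|_{\zeta=1}\big)\,,\qquad\eta\equiv\partial_\zeta v-b_0\cdot\nabla w\,.
\end{gathered}
\end{equation}
Here $\mathcal R$ is built from $\rho\nabla$ and $\partial_\zeta$, with coefficients in $C^\infty(M)$. The operator $\cL^\flat$ commutes with the dilations of $(x,t)$. To solve $\cL^\flat(w,v)=F$, it suffices to solve the first equation below and to define $v$ by the other two:
\begin{equation}\label{solve}
\dv(H\nabla w)=\langle F\rangle\,,\qquad
\eta=F^0+\int_0^\zeta(F^\circ-\langle F\rangle)\,d\zeta'\,,\qquad
v=\int_0^\zeta(\eta+b_0\cdot\nabla w)\,d\zeta'\,.
\end{equation}

\section{Preliminaries}\label{prel}

Let $B_\delta(u,v)\equiv\int_{\Omega_\delta}\nabla_Xu\cdot\nabla_Xv\,dX$. Since $b$ is bounded, the part of $B_\delta(v,v)$ in the neck is comparable, uniformly in $\delta$, with
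\begin{equation}\label{equiv}
\int\big(H|\nabla v|^2+H^{-1}|\partial_\zeta v|^2\big)\,dx\,d\zeta\,.
\end{equation}
Let $\cH_\delta$ be the completion, in the norm $B_\delta(v,v)^{1/2}$, of the smooth functions on $\cl\Omega_\delta$ which vanish on $\partial\Omega$. If $\delta=0$, we also require them to vanish near the tip.

\begin{lemma}\label{hardy}
The following statements hold, with $C$ independent of $\delta$.
\begin{enumerate}
\item[(i)] If $\delta\in\R$ and $w$ is smooth on $\{H\ge0\}$ with bounded support, then $\int_{H>0}w^2dx\le C\int_{H>0}H|\nabla w|^2dx$.
\item[(ii)] If $|\delta|$ is small and $v\in\cH_\delta$, then the $L^2$ norms of $v$ and of its traces on the holes are at most $C\|v\|_{\cH_\delta}$. The norms are taken with respect to the measures used to define $\cL_\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W\equiv x$ if $\delta\ge0$, and $W\equiv\big(1-(|\delta|/Q)^{d/2}\big)x$ if $\delta<0$. Then $\dv W=d$ and $|W|^2\le CH$, and $W$ vanishes where $H=0$. So $d\int w^2=-2\int w\,W\cdot\nabla w$, which gives (i).

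By (A1), the part of $\Omega_\delta$ outside $\{r\le r_0\}$ is a connected Lipschitz set adjacent to $\partial\Omega$. There, (ii) follows from the Poincar\'e and trace inequalities. In the neck we apply (i) to $\chi(r/r_0)v(\cdot,\zeta)$, integrate in $\zeta$, and use \eqref{equiv}. The traces at $\zeta=0,1$ are controlled by $v$ and $\partial_\zeta v$.
\end{proof}

The next lemma is a simple case of Kondrat'ev's theory \cite{Ko}.

\begin{lemma}\label{cone}
Let $\gamma\in\R$.
\begin{enumerate}
\item[(i)] If $V$ is a polynomial in $\log r$ with coefficients in $C^\infty(\Sp)$, then $P(r^\gamma W)=r^\gamma V$ has a solution $W$ of the same kind, with $\deg W\le\deg V+1$.
\item[(ii)] Near $r=0$, let $w\in H^1_{\rm loc}$ satisfy $w=O_2(r^\gamma)$ and $Pw=\dv(rF_1)+F_0$, where $F_0,F_1=O_2(r^{\gamma+1})$. Then
\[
w=\sum r^{\gamma'}\phi_{\gamma'}+O_2(r^{\gamma+1/2})\,.
\]
The sum runs over the indicial roots $\gamma'\in[\gamma,\gamma+1/2[$, and $\phi_{\gamma'}$ lies in the corresponding eigenspace. The same holds at infinity, with $\gamma-1$, $\gamma-1/2$, and $\gamma'\in\,]\gamma-1/2,\gamma]$.
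\end{enumerate}
\end{lemma}
\begin{proof}
Let $s=\log r$. The equation in (i) is
\[
\big(\partial_s^2+(2\gamma+d)\partial_s+\gamma(\gamma+d)-A\big)W=V/Q(\theta)\,.
\]
On the orthogonal complement of the kernel of $\gamma(\gamma+d)-A$, a finite Neumann series solves it. If the kernel is not trivial, then $2\gamma+d\neq0$, and on the kernel one further integration in $s$ suffices.

For (ii), choose $\gamma_1\in\,]\gamma+1/2,\gamma+1[$ which is not an indicial root. Then
\[
\big|(\gamma_1+i\xi)(\gamma_1+i\xi+d)-\lambda_j\big|\ge C^{-1}(1+\xi^2+\lambda_j)\qquad\text{for all }\xi\in\R\text{ and all }j\,.
\]
By \eqref{P} and the Fourier transform in $s$, the operator $P$ is an isomorphism from $e^{\gamma_1s}H^1(\R\times\Sp)$ onto $e^{\gamma_1s}H^{-1}(\R\times\Sp)$. Extend $F_0$ and $F_1$ by zero. We obtain $w'=O_2(r^{\gamma_1})$ with $P(w-w')=0$ near $0$.

Expand $w-w'$ in eigenfunctions of $A$. Each coefficient is a combination of $r^{\alpha_j}$ and $r^{-d-\alpha_j}$, and the bound $O_2(r^\gamma)$ excludes the exponents below $\gamma$. By orthogonality, the terms with exponent at least $\gamma+1/2$ add up to $O_2(r^{\gamma+1/2})$. The proof at infinity is the same.
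\end{proof}

We shall also use the usual $H^k$ estimates for divergence form equations on a fixed smooth domain, with Dirichlet or conormal conditions. Their proof by difference quotients shows that the constants depend polynomially on the $C^k$ norms of the coefficients and on the inverse of the ellipticity constant. We refer to this fact as \emph{regularity with polynomial loss}.

\section{The limit problems}\label{lim}

We first treat touching holes. Expansions at the tip go back to \cite{N94,NT}; we prove the version that we need.

\begin{proposition}\label{outer}
Let (A1) and (A2) hold.
\begin{enumerate}
\item[(i)] Let $\gamma$ be an indicial root and $\phi$ a corresponding eigenfunction. There is an admissible function
\[
U_{\gamma,\phi}=r^\gamma\phi+O(r^{\gamma+1/2})\,,
\]
supported in the neck and with exponents in $\gamma+\N$, such that $\cL_0U_{\gamma,\phi}$ is flat at the tip. We take $U_{0,\phi}=\phi$ near the tip.
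\item[(ii)] Let $u$ be smooth away from the tip, with $\cL_0u$ flat and $u=O_2(r^{\gamma_0})$. Then $u$ is admissible and $u\sim\sum U_{\gamma,\phi_\gamma}$, where the sum runs over the indicial roots $\gamma\ge\gamma_0$.
\item[(iii)] Let $F$ be smooth away from the tip, with exponents in an index set $\Sigma$, and let $g\in C^\infty(\partial\Omega)$. Then the problem $\cL_0u=F$, $u|_{\partial\Omega}=g$ has an admissible solution with exponents in $\Sigma\cup(\{\alpha_i\}_i+\N)$.
\item[(iv)] Let $\cL_0z=0$, $z|_{\partial\Omega}=0$, and $z=O_2(r^{\gamma_0})$. If $\gamma_0>-d$, then $z=0$. The same is true if $\gamma_0>-d-\alpha_1$ and $\int_{\partial\Omega}\partial_\nu z\,d\sigma=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\delta=0$ we have $H=Q$ and $\rho=r$. By \eqref{solve} and Lemma \ref{cone} (i), any datum $r^\gamma V(\log r,\theta,\zeta)$ equals $\cL^\flat(w,v)$ for some $w,v$ of the same form. By \eqref{model}, the error left by $w+Qv$ has exponents in $\gamma+1+\N$. We iterate and apply Borel's lemma. This shows that, for $F$ as in (iii), there is an admissible $u'$ with exponents in $\Sigma$, supported in the neck, such that $\cL_0u'-F$ is flat. Starting the iteration from $w=r^\gamma\phi$ and $F=0$, we obtain (i). For $\gamma=0$ the function $\phi$ is locally constant and needs no correction.

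We prove (ii). Test the equation with $u$ times the square of a cut-off function of $r/R$. The cut-off has gradient $O(1/R)$ in the variables $X$, so Caccioppoli's argument gives $\nabla_Xu=O_2(r^{\gamma_0-1})$. Hence $u_\perp$ and $\nabla u$ are $O_2(r^{\gamma_0-1})$. Let $\bar u\equiv\int_0^1u\,d\zeta$. Since $G-I$ and $b$ are $O(r)$, we get
\[
u-\bar u=O_2(r^{\gamma_0+1})\,,\qquad\int_0^1\bj\,d\zeta=Q\nabla\bar u+O_2(r^{\gamma_0+2})\,.
\]
By \eqref{avg}, Lemma \ref{cone} (ii) applies to $\bar u$. After subtracting finitely many functions $U_{\gamma,\phi}$ from $u$, we are therefore back to the hypotheses of (ii), with $\gamma_0+1/2$ in place of $\gamma_0$. Repeating the step, we obtain remainders which are $O_2(r^N)$ for any $N$.

Now use regularity with polynomial loss in the variables $(x/R,\zeta)$. It shows that the derivatives of order $k$ of such a remainder are $O(r^{N-C_k})$, with $C_k$ independent of $N$. This proves (ii).

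For (iii), subtract $u'$ and a smooth extension of $g$ supported near $\partial\Omega$. The remaining datum is flat, so it defines a bounded functional on $\cH_0$ by Lemma \ref{hardy}. The Lax--Milgram solution is smooth away from the tip and square integrable with respect to $dx\,d\zeta$. Thus it is $O_2(r^{-d/2})$, and (ii) applies. The indicial roots not smaller than $-d/2$ are the $\alpha_i$.

For (iv), note that
\begin{equation}\label{fluxU}
\int_0^1\!\!\int_{r=R}\bj(U_{\gamma,\phi})\cdot\theta\,d\sigma\,d\zeta=R^{\gamma+d}\Big(\gamma\int_\Sp Q\phi\,d\theta+o(1)\Big)\qquad\text{as }R\to0\,.
\end{equation}
The flux of $z$ through $\{r=R\}$ equals its flux through $\partial\Omega$. The only indicial root which can lie in $]-d-\alpha_1,0[$ is $-d$. If it does, its eigenfunctions are constant, and \eqref{fluxU} excludes it when the flux is zero. So in both cases (ii) gives $z=O(1)$ and $\bj(z)=O(r)$. We integrate by parts on the complement of $\{r<R\}$ and let $R\to0$. We find $\nabla_Xz=0$, whence $z=0$.
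\end{proof}

By (iii) and (iv), problem \eqref{bvpd} with $\delta=0$ has exactly one admissible solution with nonnegative exponents. We denote it by $u_0$.

The second limit problem involves the operators
\[
P_\pm\equiv\dv\big((Q\pm1)\nabla\,\cdot\big)=P\pm\Delta\qquad\text{on }Y_\pm\,.
\]
The operator $P_-$ degenerates on $\partial Y_-$, and we need the following theorem of Baouendi and Goulaouic \cite{BG}. Let $D$ be a bounded smooth open set. Let $\varphi\in C^\infty(\cl D)$ be positive in $D$ and vanish exactly to first order on $\partial D$. Suppose that $\varphi^{1/2}w$ and $\varphi^{1/2}\nabla w$ are in $L^2(D)$, and that
\[
\int_D\varphi\,(\nabla w\cdot\nabla v+wv)=\int_DFv\qquad\text{for all }v\in C^\infty(\cl D)\,.
\]
If $F\in H^k(D)$ with $k\in\N$, then $w\in H^{k+1}(D)$.

\begin{proposition}\label{inner}
Fix a sign.
\begin{enumerate}
\item[(i)] Let $F\in C^\infty(Y_\pm)$ have exponents in $\Sigma$ at infinity. Then $P_\pm w=F$ has a solution $w\in C^\infty(Y_\pm)$ with exponents in $\Sigma\cup(\{-d-\alpha_i\}_i-\N)$.
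\item[(ii)] Let $w\in C^\infty(Y_\pm)$ be a nonzero solution of $P_\pm w=0$ which has an expansion at infinity. Then its leading term is $|y|^{\alpha_i}\phi$, for some $i$ and some nonzero eigenfunction $\phi$ for $\lambda_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
The Laplacian lowers exponents by $2$. So Lemma \ref{cone} (i) and Borel's lemma reduce (i) to the case where $F$ is flat at infinity. They also provide, for each solution $|y|^\gamma\phi$ of $Pw=0$, a function with that leading term and with exponents in $\gamma-\N$, whose image under $P_\pm$ is flat.

For flat $F$, Lemma \ref{hardy} (i) and the Lax--Milgram theorem give a weak solution $w\in L^2(Y_\pm)$, with test functions not required to vanish on $\partial Y_\pm$. It is smooth in the interior. For the sign $-$, we apply the theorem just quoted to $w$ times a cut-off function, on $D=\{1<Q<4\}$, with $\varphi=Q-1$ on the support of the cut-off. By induction on $k$, the function $w$ is smooth up to $\partial Y_-$.

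At infinity we have $w=O_2(|y|^{-d/2})$. Interior estimates on dyadic annuli give the corresponding bounds on the derivatives. We write $Pw=\mp\dv\nabla w+F$ and apply Lemma \ref{cone} (ii) repeatedly, as in Proposition \ref{outer} (ii). Only indicial roots not larger than $-d/2$ appear, and (i) follows.

In (ii), if $w=O(|y|^{-d})$, then an integration by parts gives $\int(Q\pm1)|\nabla w|^2=0$, and so $w=0$. Otherwise $w$ has a leading term, which is annihilated by $P$. This term is $|y|^\gamma\phi$ with $\gamma$ an indicial root, and $\gamma>-d$ forces $\gamma=\alpha_i$.
\end{proof}

\section{A complete expansion for the solution of problem \eqref{bvpd}}\label{exp}

\begin{theorem}\label{main}
Let (A1)--(A3) hold. For each sign of $\delta$ there is an admissible $U\in\cA$ with the following properties.
\begin{enumerate}
\item[(i)] $\|u_\delta-U\|_{H^1(\Omega_\delta)}=O(t^N)$ for every $N$.
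\item[(ii)] Outside the neck, all derivatives of $u_\delta-U$ with respect to space and to $\delta$ are uniformly $O(t^N)$ for every $N$. If $\delta>0$, this holds also in the neck, so that $u_\delta\in\cA$.
\item[(iii)] The part of the outer expansion of $U$ with exponent $0$ is $u_0$. The powers of $\log t$ attached to a given exponent in \eqref{two} are bounded independently of the data.
\end{enumerate}
In particular, for every $N$ we have
\[
u_\delta=u_0+\sum_{a\in\Gamma,\ 0<a\le N}\ \sum_kt^a(\log t)^ku^\pm_{a,k}+o(t^N)\qquad\text{in }C^\infty(\cK)\,,
\]
and this expansion can be differentiated with respect to $\delta$.
\end{theorem}
\begin{proof}
{\it Step 1: construction.} We go through the elements $N$ of $\Gamma'$ in increasing order, starting from $U=0$ and $N=0$. Suppose that the residual $R\equiv F_\delta-\cL_\delta U$ is in $\cA$ and that both its orders are at least $N$. We add to $U$ two admissible corrections whose orders are at least $N$, after which both orders of the residual exceed $N$.

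The first correction is needed only if $N\in\Gamma$. Let $t^N\sum_k(\log t)^kR_k$ be the part of the outer expansion of $R$ with exponent $N$. Each $R_k$ has nonnegative exponents in $\Gamma'-N$. By Proposition \ref{outer} (iii) we solve $\cL_0z_k=R_k$. We use the Dirichlet datum $g$ if $N=k=0$, and the datum $0$ otherwise. Since $N+\alpha_i\in\Gamma'$, the function $z_k$ also has nonnegative exponents in $\Gamma'-N$.

Choose $\tau_0$ so small that $H\ge Q/2$ where $\tau\le2\tau_0$. We add to $U$ the function
\[
t^N\sum_k(\log t)^k\,\chi(\tau/\tau_0)\,z_k\,.
\]
The quotient $Q/H$ is smooth on the support of the cut-off, so this function is admissible and its orders are at least $N$. The operator $\cL_\delta$ commutes with functions of $t$ and reduces to $\cL_0$ on the outer face. Thus the new residual has outer order greater than $N$ and inner order at least $N$.

Now let $t^N\sum_k(\log t)^kR'_k(y,\zeta)$ be the part of the inner expansion of the new residual with exponent $N$. At infinity, $R'_k$ has exponents $N-a$ with $a\in\Gamma$ and $a>N$. By \eqref{solve} and Proposition \ref{inner} (i), we solve $\cL^\flat(w_k,v_k)=R'_k$ in the variable $y$, with $Q\pm1$ in place of $H$. The new exponents which may appear are $-d-\alpha_j-m$ with $m\in\N$. Write $N=\alpha_i+a_0$ with $a_0\in\Gamma$. Then these exponents also have the form $N-a$, where
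\[
a=N+d+\alpha_j+m=a_0+\beta_i+\beta_j+m\in\Gamma\,,\qquad a>N\,.
\]
Therefore the second correction
\[
t^N\sum_k(\log t)^k\,\chi(r/r_0)\big(w_k(x/t)+Hv_k(x/t,\zeta)\big)
\]
is admissible, with inner order at least $N$ and outer order greater than $N$. By \eqref{model}, it removes the inner terms of exponent $N$ from the residual. Both orders now exceed $N$.

Let $U$ be an asymptotic sum of all the corrections. Then $U$ is admissible, $U=g$ on $\partial\Omega$ for small $t$, and all derivatives of $F_\delta-\cL_\delta U$ are $O(t^N)$ for every $N$.

Only the very first correction has outer order $0$, and its leading coefficient is $u_0$. Each coefficient of $U$ results from a number of uses of Lemma \ref{cone} (i) which is bounded independently of the data. Each use raises the degree in the logarithms by at most one. This proves (iii).

\smallskip
{\it Step 2: the remainder.} Let $e\equiv u_\delta-U$. If $\delta<0$, then $\nabla_XU$ is bounded for fixed $\delta$, and $\bj(U)$ vanishes on the edge. So for both signs Green's formula gives
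\begin{equation}\label{err}
B_\delta(e,v)=\ell_\delta(v)\qquad\text{for all }v\in\cH_\delta\,,
\end{equation}
where $\ell_\delta$ is integration against $\cL_\delta U-F_\delta$. Taking $v=e$ and using Lemma \ref{hardy} (ii), we obtain (i).

To differentiate in $\delta$, let $Z\equiv0$ if $\delta>0$, and $Z\equiv(2\delta)^{-1}\chi(r/r_0)\,x\cdot\nabla$ if $\delta<0$. In the second case $(\partial_\delta+Z)H=H/\delta$ where $r\le r_0$, so the flow of $\partial_\delta+Z$ preserves the edge.

Fix $\delta_0\ne0$, and use this flow to transport \eqref{err} to the space $\cH_{\delta_0}$, for $|\delta-\delta_0|\le\kappa|\delta_0|$ with a small fixed $\kappa$. The transport multiplies $H$ by a positive factor comparable with $1$, whose $k$-th derivative in $\delta$ is $O(|\delta_0|^{-k})$. The Jacobian matrix of the flow obeys the same bounds. By \eqref{flux} and \eqref{equiv}, the transported forms are uniformly coercive, and their $k$-th derivatives have norm $O(|\delta_0|^{-k})$. All derivatives of the transported functional are $O(|\delta_0|^N)$ for every $N$.

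Differentiating \eqref{err} and arguing by induction on $k$, we get $\|(\partial_\delta+Z)^ke\|_{\cH_\delta}=O(t^N)$ for all $k$ and $N$. Where $r>2r_0$, and outside the neck, we have $Z=0$ and the problem is uniformly elliptic. Elliptic regularity for the differentiated equations gives the first part of (ii).

If $\delta>0$, our coordinates map $\Omega_\delta$ onto a fixed smooth domain. The derivatives of the coefficients and the inverse of the ellipticity constant are bounded there by powers of $1/\delta$. Regularity with polynomial loss gives the second part of (ii).
\end{proof}

\section{A representation theorem for the solution of problem \eqref{bvp}}\label{rep}

We return to small holes. Let $\Phi(\delta)$ be the integral of the rescaled Neumann data $f_j((X-p^j)/\varrho_2)$ over the boundary of $\omega_1\cup\omega_2$. Set
\[
L[\varrho_1,\delta]\equiv\frac{\varrho_1\log\varrho_1}{2\pi}\,\Phi(\delta)\quad\text{if }n=2\,,\qquad L[\varrho_1,\delta]\equiv0\quad\text{if }n\ge3\,.
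\]

\begin{theorem}\label{small}
Let the assumptions of Section \ref{intro} hold. Let $\cK_M\subseteq\Omega^o\setminus\{0\}$ and $\cK_m\subseteq\R^n\setminus\bigcup_j(p^j+r_*\cl\Omega^i_j)$ be compact. There is $\varrho_0>0$ such that the following statements hold for all small $\delta\ne0$.
\begin{enumerate}
\item[(i)] The map $\varrho_1\mapsto u[\varrho_1,\varrho_2]|_{\cK_M}$ extends to a bounded holomorphic map $U[\cdot,\delta]$ from the disc $\{|\varrho_1|<\varrho_0\}$ to $C(\cK_M)$. For each sign of $\delta$ there are bounded holomorphic maps $U^\pm_{a,k}$ on this disc such that, for every $N$ and uniformly on the disc,
\[
U[\varrho_1,\delta]=\sum_{a\in\Gamma,\ a\le N}\ \sum_kt^a(\log t)^kU^\pm_{a,k}[\varrho_1]+o(t^N)\,.
\]
\item[(ii)] The same is true for $u[\varrho_1,\varrho_2](\varrho_1\,\cdot)-L[\varrho_1,\delta]$, with values in $C(\cK_m)$.
\item[(iii)] For $\delta>0$, the same is true for the function in (ii), written in the variables $(y,\zeta)$ and restricted to a compact subset of $\R^d\times[0,1]$, with $\Gamma'$ in place of $\Gamma$.
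\end{enumerate}
\end{theorem}
\begin{proof}
Write $\varrho=\varrho_1$. Fix a ball $\B$ centered at $0$ which contains $\cK_m$ and the closed holes. We apply Theorem \ref{main} with $\Omega=\B$.

For $\varphi\in L^2(\partial\B)$, let $\varphi^h$ be its harmonic extension to $\B$. Let $z_\delta[\varphi]$ solve \eqref{bvpd} with Dirichlet datum $0$ and Neumann data $-\partial_\nu\varphi^h$. Let $z^f_\delta$ solve it with Dirichlet datum $0$ and the rescaled data $f_j$. On $\partial\B$ we set
\[
T_\delta\varphi\equiv-\partial_\nu z_\delta[\varphi]\,,\qquad\mathsf n_\delta\equiv\partial_\nu z^f_\delta\,.
\]
The operator $T_\delta$ is bounded on $L^2(\partial\B)$ and annihilates constants. By Green's formula,
\begin{equation}\label{T}
\int_{\partial\B}T_\delta\varphi\,d\sigma=0\,,\qquad\int_{\partial\B}\mathsf n_\delta\,d\sigma=\Phi(\delta)\,,\qquad
\int_{\partial\B}\varphi\,T_\delta\varphi\,d\sigma\le\int_\B|\nabla\varphi^h|^2dX\,,
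\end{equation}
where the last relation holds for $\varphi\in H^{1/2}(\partial\B)$.

For each $\varphi$, Theorem \ref{main} gives an expansion of $T_\delta\varphi$ in a scale of functions $t^a(\log t)^k$ which does not depend on $\varphi$. Apply the Banach--Steinhaus theorem successively to each coefficient and each remainder. It shows that $T_\delta$ has such an expansion in operator norm. Its leading term $T_0$ satisfies the first and the last relation in \eqref{T}. The same argument applies to the restrictions of $z_\delta[\,\cdot\,]$ to the compact sets in (ii) and (iii).

Now let $\varphi$ be the trace of $u[\varrho,\varrho_2](\varrho\,\cdot)$ on $\partial\B$. Inside $\B$ we have
\begin{equation}\label{inside}
u[\varrho,\varrho_2](\varrho\,\cdot)=\varphi^h+z_\delta[\varphi]+\varrho z^f_\delta\,.
\end{equation}
Let $\tilde u$ be the harmonic function in $\Omega^o$ with trace $g$. Let $S_n$ be the standard fundamental solution of $\Delta$, and let $\mathcal G(\xi,\xi')=-S_n(\xi-\xi')+\mathcal G_0(\xi,\xi')$ be the Green function of $\Omega^o$. The function $\mathcal G_0$ is real analytic near $(0,0)$.

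Replace the solution in $\varrho\B$ by the harmonic extension of its trace. By \eqref{inside}, the normal derivative then jumps across $\varrho\,\partial\B$ by $\varrho^{-1}\mu(\cdot/\varrho)$, where $\mu\equiv T_\delta\varphi-\varrho\,\mathsf n_\delta$. Hence, outside $\varrho\B$,
\begin{equation}\label{outside}
u[\varrho,\varrho_2](\xi)=\tilde u(\xi)+\varrho^{n-2}\int_{\partial\B}\mathcal G(\xi,\varrho X)\mu(X)\,d\sigma_X\,.
\end{equation}
Let $V$ and $R_\varrho$ be the integral operators on $\partial\B$ with kernels $S_n(X-\tilde X)$ and $\mathcal G_0(\varrho X,\varrho\tilde X)$. We take the trace of \eqref{outside} and use $\int\mu\,d\sigma=-\varrho\,\Phi(\delta)$. This gives
\begin{equation}\label{trace}
\varphi=\tilde u(\varrho\,\cdot)-V\mu+\varrho^{n-2}R_\varrho\mu+L[\varrho,\delta]\,,
\end{equation}
and therefore
\begin{equation}\label{mu}
\big(I+T_\delta V-\varrho^{n-2}T_\delta R_\varrho\big)\mu=T_\delta\big(\tilde u(\varrho\,\cdot)\big)-\varrho\,\mathsf n_\delta\,.
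\end{equation}
Both $R_\varrho$ and $\tilde u(\varrho\,\cdot)$ are holomorphic near $\varrho=0$. The range of $R_0$ consists of constants, so the operator in \eqref{mu} tends to $I+T_0V$ as $(\varrho,\delta)\to(0,0)$.

We claim that $I+T_0V$ is invertible. Since $V$ is compact, it is enough to prove injectivity. Let $\mu+T_0V\mu=0$, and let $W$ be the single layer potential of $-\mu$. Then $\mu=T_0W$ has mean zero, so $W$ decays at infinity and has finite energy. By \eqref{T},
\[
\int_{\R^n}|\nabla W|^2dX=\int_{\partial\B}\mu W\,d\sigma\le\int_\B|\nabla W|^2dX\,.
\]
So $W$ vanishes outside $\B$, hence everywhere, and $\mu=0$.

We can now solve \eqref{mu} by a Neumann series, in the Banach space of bounded holomorphic functions on a small disc. The set $\Gamma$ is closed under addition, and $T_\delta-T_0$ has only positive exponents. So $\mu$ has an expansion with exponents in $\Gamma$ in that space. Formula \eqref{outside} gives (i). Formulas \eqref{inside} and \eqref{trace} give (ii) and (iii), because $\Gamma+\Gamma'\subseteq\Gamma'$.
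\end{proof}

\section{The singular terms of the expansion}\label{first}

In this section we consider problem \eqref{bvpd} with $f_1=f_2=0$. We write $\alpha\equiv\alpha_1$ and $\beta\equiv\beta_1$, so that $2\beta=2\alpha+d$. By Proposition \ref{outer} (ii),
\[
u_0=c_0+r^\alpha\phi_g(\theta)+o(r^\alpha)\qquad\text{at the tip}\,.
\]
Here $c_0$ is a constant, and $\phi_g$ is an eigenfunction for $\lambda_1$, possibly zero, orthogonal to the constants. We also consider the energy
\[
\cE(\delta)\equiv\int_{\Omega_\delta}|\nabla_Xu_\delta|^2dX=\int_{\partial\Omega}g\,\partial_\nu u_\delta\,d\sigma\,.
\]

\begin{theorem}\label{sing}
Let (A1)--(A3) hold and let $f_1=f_2=0$.
\begin{enumerate}
\item[(i)] There are $k\in\N$ and functions $u^{(j)}$, independent of the sign of $\delta$, such that
\[
u_\delta=\sum_{0\le j<\beta}\delta^ju^{(j)}+O\big(|\delta|^\beta\,|\log|\delta||^k\big)\qquad\text{in }C^\infty(\cK)\,.
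\]
The map $\delta\mapsto u_\delta|_\cK$ is of class $C^j$ in a neighborhood of $0$ for every integer $j<\beta$.
\item[(ii)] There are constants $e_j$ and $C_g$ such that, as $\delta\to0^+$,
\[
\cE(\delta)=\sum_{0\le j<\beta}e_j\delta^j+\big(C_g+o(1)\big)\times
\begin{cases}\delta^\beta&\text{if }\beta\notin\N\,,\\ \delta^\beta\log\delta&\text{if }\beta\in\N\,.\end{cases}
\]
Moreover, $C_g\ne0$ if and only if $\phi_g\ne0$.
\item[(iii)] The linear map $g\mapsto\phi_g$ is not zero.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $U$ be as in Theorem \ref{main}. Both expansions of $\cL_\delta U$ vanish.

\smallskip
{\it Step 1: the inner expansion.} Suppose that $c\le\alpha$ and that all the inner coefficients of $U$ with exponent below $c$ are constant. Then $\nabla U$ has inner order at least $c-1$.

We claim that $U_\perp$ has inner order at least $c$. If its order were $c'<c$, then by \eqref{flux} both $\dv\bj$ and $j_\zeta-U_\perp$ would have order greater than $c'$. The equation would make the leading coefficients of $U_\perp$ independent of $\zeta$, and the boundary condition would make them zero. This proves the claim.

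So $\partial_\zeta U=HU_\perp$ has inner order at least $c+2$. The coefficients $w_{c,k}$ are thus independent of $\zeta$, and \eqref{avg} gives $P_\pm w_{c,k}=0$. Their exponents at infinity are at most $c$. If $c<\alpha$, Proposition \ref{inner} (ii) shows that their leading terms are constant, and then that they are constant. By induction, all the inner coefficients with exponent below $\alpha$ are constant, and the above applies to $c=\alpha$.

Next we match the terms of outer exponent $0$ and inner exponent $\alpha$. The outer part of exponent $0$ is $u_0$, which contains no $\log t$. Hence the $w_{\alpha,k}$ with $k\ge1$ have no term of order $|y|^\alpha$, and they too are constant. The function $w\equiv w_{\alpha,0}$ equals $|y|^\alpha\phi_g+o(|y|^\alpha)$, up to an additive constant. By Proposition \ref{inner} (ii), it is constant exactly when $\phi_g=0$. In summary,
\begin{equation}\label{lead}
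\begin{gathered}
\nabla U=t^{\alpha-1}(\nabla w)(x/t)+\text{terms of inner order greater than }\alpha-1\,,\\
\partial_\zeta U\text{ has inner order at least }\alpha+2\,.
\end{gathered}
\end{equation}

\smallskip
{\it Step 2: proof of (i).} By Step 1 and matching, the outer coefficient $u^\pm_{a,k}$ is the sum of a constant and a function with exponents at least $\alpha-a$. If $a<2\beta$, it is therefore $O(r^{\gamma_0})$ for some $\gamma_0>-d-\alpha$. Its flux through $\partial\Omega$ is zero, because that of $u_\delta$ is zero for all $\delta$.

Away from the tip, the coefficients of $\cL_\delta$ have Taylor series in $\delta=\pm t^2$. We argue by induction on $a<2\beta$. If $(a,k)\notin2\N\times\{0\}$, then $u^\pm_{a,k}$ solves the homogeneous problem, so it vanishes by Proposition \ref{outer} (iv). If $(a,k)=(2j,0)$, then $u^+_{2j,0}-(-1)^ju^-_{2j,0}$ solves the homogeneous problem and vanishes for the same reason. This gives the formula in (i). The regularity follows because the expansions can be differentiated on both sides of $0$.

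\smallskip
{\it Step 3: proof of (ii).} Let $\delta>0$, so that we may take $U=u_\delta$ and work on a fixed domain. Let $m=2l+1$ be the least odd integer greater than $\beta$. Then $l<\beta$, because either $\beta=1/2$ or $\beta>1$. Set
\[
v_j\equiv\partial_\delta^ju_\delta/j!\,,\qquad B^{[k]}\equiv\partial^k_\delta B_\delta/k!\,.
\]
The function $\sum_{j\le l}s^jv_j$ differs by $O(s^{l+1})$ from the minimizer $u_{\delta+s}$ and has the same Dirichlet datum. Its energy is therefore $\cE(\delta+s)+O(s^{m+1})$. Comparing the coefficients of $s^m$, as in Wigner's rule of perturbation theory, we find
\begin{equation}\label{wigner}
\frac{\cE^{(m)}(\delta)}{m!}=\sum_{i,j\le l}B^{[m-i-j]}(v_i,v_j)\,.
\end{equation}

By Step 2, for $j\le l$ the function $v_j$ has outer order at least $0$, with no logarithm at exponent $0$. Each derivative in $\delta$ lowers the inner order by at most $2$. So \eqref{lead} gives
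\[
|\nabla v_j|\le C\rho^{\alpha-1-2j}\,,\qquad|\partial_\zeta v_j|\le C\rho^{\alpha+3/2-2j}\qquad\text{in the neck}\,,
\]
and the $v_j$ are bounded in $C^1$ elsewhere.

In the neck, the integrand of $B_\delta(v,v')$ is
\[
HG\nabla v\cdot\nabla v'-Gb\cdot(\partial_\zeta v'\,\nabla v+\partial_\zeta v\,\nabla v')+H^{-1}(J+Gb\cdot b)\,\partial_\zeta v\,\partial_\zeta v'\,.
\]
We have $\partial_\delta(HG)=I+O(\rho)$. The $k$-th derivatives in $\delta$ of the three coefficients are $O(1)$, $O(1)$, and $O(\rho^{-2-2k})$. In \eqref{wigner} we have $k=m-i-j\ge1$, with equality only for $i=j=l$. It follows that the integrand of \eqref{wigner} in the neck is
\[
|\nabla v_l|^2+O(\rho^{2\alpha-2m+1})\,.
\]
Since $2\alpha+d=2\beta<2m$, the error term and the region outside the neck contribute $o(\delta^{\beta-m})$.

Now set
\[
w_l(y)\equiv\frac1{l!}\,\partial_s^l\big[s^{\alpha/2}w(y/\sqrt s)\big]_{s=1}\,.
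\]
By \eqref{lead}, $t^{m-\alpha}(\nabla v_l)(ty,\zeta)$ tends to $\nabla w_l(y)$. It is dominated by $C(1+|y|)^{\alpha-m}$, which is in $L^2(\R^d)$. Therefore
\begin{equation}\label{Em}
\cE^{(m)}(\delta)=\Big(m!\int_{\R^d}|\nabla w_l|^2dy+o(1)\Big)\,\delta^{\beta-m}\,.
\end{equation}
Integrating $m$ times, we obtain the formula in (ii), with $C_g$ a nonzero multiple of $\int|\nabla w_l|^2dy$.

If $\phi_g=0$, then $w$ is constant and $C_g=0$. Conversely, suppose that $\nabla w_l=0$. By scaling, for each $y$ the function
\begin{equation}\label{poly}
s\mapsto s^{(\alpha-1)/2}(\nabla w)(y/\sqrt s)
\end{equation}
has zero $l$-th derivative, so it is a polynomial. It tends to $0$ as $s\to+\infty$, because $\alpha<1$. Hence it vanishes, $w$ is constant, and $\phi_g=0$.

\smallskip
{\it Step 4: proof of (iii).} Let $\phi_*\ne0$ be an eigenfunction for $\lambda_1$ orthogonal to the constants. By Proposition \ref{outer} (iii), we can correct $U_{-d-\alpha,\phi_*}$ to a function $z$ such that
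\[
\cL_0z=0\,,\qquad z|_{\partial\Omega}=0\,,\qquad z=r^{-d-\alpha}\big(\phi_*+o(1)\big)\,.
\]
We may assume that $z$ has zero flux. If $d=1$, this follows from \eqref{fluxU}. If $d\ge2$, we subtract a multiple of the solution built in the same way from $U_{-d,1}$, which is less singular and has nonzero flux.

Apply Green's formula to $u_0-c_0$ and $z$ outside $\{r<R\}$, and let $R\to0$. We obtain
\[
\int_{\partial\Omega}g\,\partial_\nu z\,d\sigma=-2\beta\int_\Sp Q\,\phi_g\,\phi_*\,d\theta\,.
\]
The set $\Omega_0$ is connected and $z\ne0$. By unique continuation, $\partial_\nu z$ does not vanish identically on $\partial\Omega$. So $\phi_g\ne0$ for $g=\partial_\nu z$.
\end{proof}

\begin{remark}
Let $\Omega^o$ be smooth and fix $\varrho_1$. Theorem \ref{sing}, applied to $\Omega=\varrho_1^{-1}\Omega^o$, shows that for suitable $g$ the solution of \eqref{bvp} has no smooth continuation to $\varrho_2=r_*$. So the separation hypothesis of \cite{DM16} cannot be removed from the analyticity theorem proved there. We also note that the leading term in \eqref{lead} has the size $\delta^{(\alpha_1-1)/2}$ found in \cite{AKL,DLY1,DLY2}.
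\end{remark}

One might hope to recover analyticity by adding finitely many singular variables, such as $\delta^\beta$ and $\delta^\beta\log\delta$. Our last result excludes this.

\begin{theorem}\label{nofinite}
Let $n\ge3$ and $f_1=f_2=0$, and let (A1)--(A3) hold. Assume that $\Omega$ and the holes are invariant under the orthogonal transformations of $X'$.
\begin{enumerate}
\item[(i)] For each integer $\kappa\ge1$ there is $g\in C^\infty(\partial\Omega)$ for which the formula of Theorem \ref{sing} (ii) holds with $C_g\ne0$ and with $\beta$ replaced by
\[
\beta(\kappa)\equiv\tfrac12\sqrt{(2\kappa+d-2)^2+4(d-1)}\,.
\]
For $n=3$ these exponents are $\sqrt2,\sqrt5,\sqrt{10},\dots$
\item[(ii)] There is no finite list of numbers $\gamma_1,\dots,\gamma_q>0$ and $k_1,\dots,k_q\in\mathbb Z$ with the following property: for every $g\in C^\infty(\partial\Omega)$ there is a function $\mathcal F_g$, real analytic near $0\in\R^q$, such that
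\[
\cE(\delta)=\mathcal F_g\big(\delta^{\gamma_1}(\log\delta)^{k_1},\dots,\delta^{\gamma_q}(\log\delta)^{k_q}\big)\qquad\text{for all small }\delta>0\,.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The form $Q$ is a multiple of $r^2$. We take the Morse coordinates radial and average over the group the vector field used in Section \ref{gen}. Then $\cL_\delta$ commutes with the symmetries.

Fix a spherical harmonic of degree $\kappa$ on $\Sp$, and consider the class of its products with invariant functions. The projection onto this class commutes with $\cL_\delta$. If $g$ is in the class, then so are $u_\delta$ and, for $\delta>0$, all the coefficients of its expansions.

In this class the only eigenvalue of \eqref{eig} is $\kappa(\kappa+d-2)$. So the only indicial roots are $\alpha=\beta(\kappa)-d/2$ and $-d-\alpha$. The class contains no nonzero constants, and all its members have zero flux. Thus Proposition \ref{outer} (iv) holds in it for every $\gamma_0>-d-\alpha$.

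The proof of Theorem \ref{sing} for $\delta>0$ now applies with this value of $\alpha$, once the function $z$ of Step 4 is projected onto the class. The inequality $\alpha<1$ was used only to show that \eqref{poly} tends to $0$. Here that follows from $\alpha<\kappa$ and from $\nabla w(y)=O(|y|^{\kappa-1})$ at the origin. This proves (i).

Suppose that a list as in (ii) exists. The Taylor series of $\mathcal F_g$ gives an expansion of $\cE$ whose exponents are sums of the $\gamma_i$. By (i) and the uniqueness of such expansions, every irrational $\beta(\kappa)$ then lies in the rational span of $\gamma_1,\dots,\gamma_q$.

Consider the integer polynomial $\Pi(\kappa)\equiv4\beta(\kappa)^2$. As for any nonconstant integer polynomial, infinitely many primes $p$ divide some value $\Pi(\kappa)$. If $p\nmid2(d-1)$, then $p\nmid\Pi'(\kappa)$. So one of $\Pi(\kappa)$ and $\Pi(\kappa+p)$ is divisible by $p$ and not by $p^2$. The values of $\Pi$ therefore have infinitely many distinct square-free parts.

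Square roots of distinct square-free integers are linearly independent over $\mathbb Q$ (Besicovitch \cite{Be}). Hence the irrational numbers $\beta(\kappa)$ span a space of infinite dimension over $\mathbb Q$, which is a contradiction.
\end{proof}

\end{document}
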